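\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{^{-1}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Acylindrical hyperbolicity of $\Aut(G)$ for hierarchically hyperbolic groups and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
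Let $G$ be an acylindrically hyperbolic group which is virtually hierarchically hyperbolic, or is a Coxeter group. We show that $\Aut(G)$ is acylindrically hyperbolic. This answers a question of Genevois for these groups, and settles a question of Fournier-Facio. The main step turns an action of $G$ which is invariant only in a weak sense into an action of $\Aut(G)$, as the tree of cylinders does for JSJ splittings.
\end{abstract}

\section{Introduction}

Genevois proved in \cite{Ge19} that the automorphism group of a one-ended hyperbolic group is acylindrically hyperbolic. He asked whether $\Aut(G)$ is acylindrically hyperbolic whenever $G$ is finitely generated and acylindrically hyperbolic.

A group is \emph{acylindrically hyperbolic} if it has a non-elementary action on a hyperbolic space in which few elements almost fix two distant points. The standard example is the action of a mapping class group on the curve graph. \emph{Hierarchically hyperbolic groups} \cite{BHS1,BHS2} are modelled on this example. They include fundamental groups of compact special cube complexes, and Artin groups of extra-large type \cite{HMS}.

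The answer to Genevois's question is known to be positive for groups with infinitely many ends and for relatively hyperbolic groups \cite{GH}. It is also positive for many graph products, among them right-angled Artin and Coxeter groups \cite{Ge24} (see also \cite{PR}), and for generalized Higman groups \cite{SV}. Fournier-Facio asked which Coxeter groups have an acylindrically hyperbolic automorphism group. Soroko \cite{So} records this question and treats strongly rigid Coxeter systems, for which the outer automorphism group is finite.

The difficulty is that a space on which $G$ acts is seldom canonical. At best automorphisms preserve it up to quasi-isometry, with constants depending on the automorphism.

JSJ theory meets a similar difficulty, since a JSJ splitting is only defined up to deformation. Guirardel and Levitt overcome it with the \emph{tree of cylinders}, an actual tree extracted from the deformation space, on which $\Aut(G)$ acts \cite{GL10,GL11}. We use this tree when $G$ has a two-ended splitting, and we build a substitute for it when $G$ has none. This gives:

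\begin{announce}{thm_HHG}
Let $G$ be an acylindrically hyperbolic group having a hierarchically hyperbolic subgroup of finite index. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{announce}

In particular, this applies to all acylindrically hyperbolic groups which are virtually compact special. Not every Coxeter group is known to be virtually hierarchically hyperbolic, and we treat these groups separately.

\begin{announce}{thm_Cox}
Let $W$ be a Coxeter group of finite rank. The following are equivalent:
\begin{enumerate}
\item $\Aut(W)$ is acylindrically hyperbolic;
\item $W$ is acylindrically hyperbolic;
\item $W$ has exactly one infinite irreducible factor, and this factor is not affine.
\end{enumerate}
\end{announce}

Consequences for extensions, quasimorphisms and twisted conjugacy are given in Corollary \ref{cor}. We do not address Genevois's question for arbitrary finitely generated groups.

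\medskip
The proofs rest on two general statements, both established in Section \ref{sec_can}. Background is collected in Section \ref{sec_prel}, and the two classes of groups are studied in Section \ref{sec_app}.

The first statement says that it suffices to make $\Aut(G)$ act: the finiteness condition (WPD) only has to be checked on $G$. It is a variant of the criterion used in \cite{GH}, with no hypothesis on stabilizers in $\Aut(G)$.

\begin{announce}{thm_crit}
Let $G$ be finitely generated and not virtually cyclic. Suppose that $\Aut(G)$ acts on a hyperbolic space, and that the induced action of $G$ has a loxodromic WPD element. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{announce}

The second statement provides the action when no tree is available. We start from a hyperbolic Cayley graph $X$ in which finitely many subgroups $H_i$ have been coned off. We call it \emph{admissible} if $G$ acts acylindrically and non-elementarily, and all automorphic images of the $H_i$ have bounded orbits (Definition \ref{dfn_adm}).

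\begin{announce}{thm_rigid}
Let $G$ be finitely presented, with an admissible Cayley graph $X$. Assume that $G$ does not split over a virtually cyclic subgroup. Then $\Aut(G)$ acts by isometries on a graph which is $G$-equivariantly quasi-isometric to $X$.
\end{announce}

Opposing a JSJ tree to Paulin's limiting argument \cite{Pa} is the strategy of \cite{Ge19,GH}. For a hyperbolic group with no splitting, that argument shows that $\Out(G)$ is finite. In Theorem \ref{thm_rigid} the group $\Out(G)$ may well be infinite, as right-angled Artin groups show. What we obtain instead is that automorphisms act on $X$ by \emph{uniform} quasi-isometries.

Theorem \ref{thm_HHG} follows by applying these results, together with the tree of cylinders, to the action constructed by Abbott, Behrstock and Durham \cite{ABD}. For Theorem \ref{thm_Cox} we apply Theorem \ref{thm_crit} to the crossing pattern of the walls, which is coarsely independent of the Coxeter generating set.

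\section{Preliminaries}\label{sec_prel}

Splittings are always non-trivial, and finite groups count as virtually cyclic. We write $\ad_g$ for the automorphism $x\mapsto gxg\m$.

\subsection{Hyperbolic spaces}

Hyperbolic spaces are geodesic, and actions are isometric. The following lemma is standard (compare \cite[Proposition 5.31]{DGO}).

\begin{lem}\label{lem_shift}
Given a hyperbolic space, there exists $\eps>0$ with the following properties. Let $c$ be a geodesic segment and $r\ge\eps$. Let $A$ be a set of isometries moving both endpoints of $c$ by at most $r$. Let $c^0$ be the set of points of $c$ at distance at least $10r$ from both endpoints.
\begin{enumerate}
\item $A$ is a union of at most $9r/\eps$ subsets, such that $a\m b$ moves every point of $c^0$ by at most $\eps$ whenever $a,b$ lie in the same subset.
\item If $a,b\in A$, then $a\m b\m ab$ moves every point of $c^0$ by at most $\eps$.
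\item If $a\in A$ is not loxodromic, it moves every point of $c^0$ by at most $\eps$.
\end{enumerate}
Moreover, every group of isometries with bounded orbits has an orbit of diameter at most $\eps$.
\end{lem}

\begin{proof}
Let $\delta$ be a hyperbolicity constant. Approximate by a tree the quadrilateral having $c$ and $ac$ as opposite sides. This gives $\eta>\delta$, depending only on $\delta$, with the following property for $r\ge10\eta$. For each $a\in A$ there is $\tau_a\in[-2r,2r]$ such that
$$d(ac(t),c(t+\tau_a))\le\eta$$
whenever $c(t)$ is at distance at least $2r$ from the endpoints. Take $\eps\ge10\eta$, and let $p=c(t)\in c^0$.

For Assertion 1, cover $[-2r,2r]$ by intervals of length $\eps/2$ and sort the elements of $A$ according to $\tau_a$. For Assertion 2, note that both $abp$ and $bap$ are $2\eta$-close to $c(t+\tau_a+\tau_b)$.

If $a$ is not loxodromic, then $d(p,a^2p)\le d(p,ap)+2\delta$ (see \cite[Chapter 9]{CDP}). Thus $2|\tau_a|-2\eta\le|\tau_a|+3\eta$, and $d(p,ap)\le6\eta$. This is Assertion 3.

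The last statement holds, after increasing $\eps$, because the quasi-centres of a bounded set form a set of uniformly bounded diameter \cite[Lemma III.$\Gamma$.3.3]{BH}.
\end{proof}

\subsection{Acylindrical actions}\label{sec_acyl}

An action of $G$ on a hyperbolic space is \emph{acylindrical} if, given $r$, there exist $R,N$ such that any two points at distance at least $R$ are both moved by at most $r$ by no more than $N$ elements of $G$.

A loxodromic element $h$ is \emph{WPD} if, for some (equivalently, every) point $o$ and for every $r$, there exists $m$ such that only finitely many elements move both $o$ and $h^mo$ by at most $r$. Loxodromic elements of acylindrical actions are WPD. These notions are invariant under equivariant quasi-isometries.

If $h$ is loxodromic and WPD, the commensurator $E(h)$ of $\langle h\rangle$ is two-ended. An element outside $E(h)$ sends the pair $\{h^+,h^-\}$ of fixed points at infinity to a disjoint pair \cite{BFu,DGO}.

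We use the following results of Osin \cite{Os}.
\begin{itemize}
\item A group acting acylindrically has bounded orbits, or is virtually cyclic and contains a loxodromic element, or contains two independent loxodromic elements. In the last case the action is \emph{non-elementary}, and the group is \emph{acylindrically hyperbolic}. It then contains $F_2$.
\item A group which is not virtually cyclic, and has an action with a loxodromic WPD element, is acylindrically hyperbolic.
\item In a non-elementary acylindrical action, every infinite commensurated subgroup acts non-elementarily. In particular, an acylindrically hyperbolic group has no commensurated two-ended subgroup, and is not a product of two infinite groups.
\end{itemize}

Given an acylindrical action, we denote by $R_0,N_0$ the constants associated to $r=\eps$. Applying Lemma \ref{lem_shift} to two points of $c^0$ at distance $R_0$ gives:

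\begin{lem}\label{lem_count}
Let $G$ act acylindrically. Let $r\ge\eps$, and let $A\subset G$ be a set of elements moving $x$ and $y$ by at most $r$, with $d(x,y)\ge20r+R_0$. Then $|A|\le9N_0r/\eps$. At most $N_0$ elements of $A$ are not loxodromic, and there are at most $N_0$ commutators $a\m b\m ab$ with $a,b\in A$. \qed
\end{lem}

We shall also need two of the known cases of Genevois's question.

\begin{thm}[\cite{Ge19,GH}]\label{thm_GH}
If a finitely generated group $G$ has infinitely many ends, or is a non-elementary hyperbolic group, then $\Aut(G)$ is acylindrically hyperbolic.
\end{thm}

\subsection{Trees of cylinders}\label{sec_cyl}

Let $T$ be a minimal $G$-tree with two-ended edge stabilizers. Edges whose stabilizers belong to a given commensurability class form a subtree, called a \emph{cylinder}. The \emph{tree of cylinders} $T_c$ has one vertex for each cylinder, and one for each vertex of $T$ lying in several cylinders. Its edges record inclusion.

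\begin{thm}[\cite{DuSa,GL11,GL17}; see {\cite[Sections 2.2 and 4]{GL10}}]\label{thm_JSJ}
Let $G$ be finitely presented, one-ended, and not virtually $\mathbb{Z}^2$. Then $G$ has a JSJ tree $T$ over two-ended subgroups, and its tree of cylinders $T_c$ is independent of $T$ up to a canonical equivariant isomorphism. If $T$ is a point although $G$ splits over a two-ended subgroup, then $G$ is an extension of a finite group by the fundamental group of a compact hyperbolic $2$-orbifold.
\end{thm}

It follows that $\Aut(G)$ acts on $T_c$. An automorphism $\phi$ sends the cylinder of a commensurability class $\mathcal{C}$ to that of $\phi(\mathcal{C})$. This determines its action, because every other vertex of $T_c$ is adjacent to at least two cylinders. In particular, $\ad_g$ acts as $g$.

\section{Canonical actions on hyperbolic spaces}\label{sec_can}

In Subsection \ref{sec_crit} we reduce the problem to the construction of a suitable action of $\Aut(G)$. We construct it in Subsection \ref{sec_split} when $G$ has a two-ended splitting, and in Subsection \ref{sec_rigid} when it has none. The two cases are put together in Subsection \ref{sec_gen}.

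\subsection{From $G$ to its automorphism group}\label{sec_crit}

When $\Aut(G)$ acts on a space $Y$, we let $g\in G$ act as $\ad_g$. One then has $\phi(gy)=\phi(g)\phi(y)$ for $\phi\in\Aut(G)$ and $y\in Y$.

\begin{dfn}
An action of $\Aut(G)$ on a hyperbolic space is \emph{good} if the induced action of $G$ has a loxodromic WPD element.
\end{dfn}

\begin{thm}\label{thm_crit}
Let $G$ be finitely generated and not virtually cyclic. If $\Aut(G)$ has a good action, it is acylindrically hyperbolic.
\end{thm}

\begin{proof}
Let $h\in G$ be loxodromic and WPD for the action of $G$ on $Y$, and fix $o\in Y$. The centre of $G$ acts trivially, so it is finite, and $\Aut(G)$ is not virtually cyclic. It therefore suffices to find $g\in G$ such that $\ad_g$ is loxodromic and WPD for the action of $\Aut(G)$. There are three steps.

$\bullet$ We first construct $g$. Since $E(h)$ is a proper subgroup, $G$ has a generating set $s_1,\dots,s_k$ disjoint from $E(h)$. Given $n\ge1$, define
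$$u_0=1,\qquad u_i=h^ns_1h^ns_2\cdots h^ns_i,\qquad g=u_k.$$
Let $\gamma$ be the bi-infinite sequence of points $g^ju_ih^to$, for $j\in\mathbb{Z}$, $0\le i<k$ and $0\le t\le n$, in lexicographic order.

Any $n$ consecutive terms of $\gamma$ form, up to translation, a part of one of the $k$ sequences
$$\dots,\ h^{-2}o,\ h\m o,\ o,\ s_io,\ s_iho,\ s_ih^2o,\ \dots$$
These are quasi-geodesics, because $s_ih^+\ne h^-$. By the local-to-global principle \cite[Chapter 3]{CDP}, $\gamma$ is a quasi-geodesic for $n$ large, with constants independent of $n$. Thus $g$ is loxodromic. Moreover there is $\beta$, independent of $n$, such that any finite part of $\gamma$ lies in the $\beta$-neighbourhood of any geodesic joining its endpoints.

Let $\rho=\eps+2\beta$. Choose $m\ge1$ such that the set $F$ of elements of $G$ moving both $o$ and $h^mo$ by at most $2\rho$ is finite. We now fix $n$ large, with $n>m$. The set $U=\{1,h,u_1,\dots,u_k\}$ generates $G$, and the finite set $P=U\cdot\{o,h^mo\}$ is contained in $\gamma$.

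$\bullet$ We claim that only finitely many $\phi\in\Aut(G)$ move every point of $P$ by at most $\rho$. Indeed, for such a $\phi$, for $u\in U$, and for $x\in\{o,h^mo\}$, we have
$$d(\phi(u)x,ux)\le d(\phi(u)x,\phi(u)\phi(x))+d(\phi(ux),ux)\le2\rho.$$
Hence $\phi(u)\in uF$ for all $u\in U$. The claim follows since $U$ generates $G$.

$\bullet$ Finally, let $r\ge\eps$, and let $c$ be a geodesic from $g^{-j}o$ to $g^jo$. If $j$ is large, every point of $P$ is $\beta$-close to $c^0$. Let $A$ be the set of automorphisms moving both endpoints of $c$ by at most $r$, and decompose it as in Assertion 1 of Lemma \ref{lem_shift}. If $\phi,\psi$ lie in the same subset, then $\phi\m\psi$ moves the points of $P$ by at most $\eps+2\beta=\rho$. By the claim each subset is finite, so $A$ is finite and $\ad_g$ is WPD.
\end{proof}

\subsection{Groups which split}\label{sec_split}

\begin{prop}\label{prop_tree}
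Let $G$ be finitely presented, one-ended, and acylindrically hyperbolic, but not hyperbolic. If $G$ splits over a two-ended subgroup, the action of $\Aut(G)$ on $T_c$ is good.
\end{prop}

\begin{proof}
Since $G$ is not hyperbolic, Theorem \ref{thm_JSJ} shows that the JSJ tree $T$ is not a point. It has more than one cylinder, for otherwise its edge stabilizers would be commensurated by $G$. By minimality $G$ fixes no vertex of $T$ and preserves no cylinder. It therefore fixes no vertex of $T_c$. Being finitely generated, it contains an element $h$ which is loxodromic in $T_c$.

The axis of $h$ contains a segment with successive vertices $x_0,Y_1,x_1,Y_2,x_2$, where $Y_1\ne Y_2$ are cylinders. The pointwise stabilizer of this segment fixes the segments $[x_0,x_1]\subset Y_1$ and $[x_1,x_2]\subset Y_2$ of $T$. It is thus contained in two non-commensurable two-ended groups, so it is finite.

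Now consider the elements of $G$ which move by at most $r$ two points of the axis lying far enough on either side of this segment. They translate the segment along the axis by at most $r$. Two of them with the same translation differ by an element of its finite stabilizer. Hence $h$ is WPD.
\end{proof}

\subsection{Groups which do not split}\label{sec_rigid}

\begin{dfn}\label{dfn_adm}
Let $S$ be a finite generating set of $G$, and let $H_1,\dots,H_k$ be subgroups, with $k\ge0$. The Cayley graph $X$ of $G$ with respect to $S\cup H_1\cup\dots\cup H_k$ is \emph{admissible} if:
\begin{itemize}
\item $X$ is hyperbolic, and the action of $G$ is acylindrical and non-elementary;
\item $\phi(H_i)$ has bounded orbits in $X$, for all $i$ and all $\phi\in\Aut(G)$.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm_rigid}
Let $G$ be finitely presented, with an admissible Cayley graph $X$. Assume that $G$ does not split over a virtually cyclic subgroup. Then $\Aut(G)$ acts by isometries on a graph which is $G$-equivariantly quasi-isometric to $X$. In particular, this action is good.
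\end{thm}

The proof occupies the rest of this subsection. We may assume that the $H_i$ are infinite, by including the finite ones in $S$. We may also assume that $S$ contains more than $N_0$ elements of each $H_i$, since adding elements of $H_i$ to $S$ does not change $X$.

We write $|g|=d(1,g)$ for the distance in $X$. Given $\phi\in\Aut(G)$ and $M\ge0$, we define
$$Z_M(\phi)=\{x\in G\mid d(x,\phi(s)x)\le M\text{ for all }s\in S\}.$$

The first lemma shows that the finite set $S$ controls the whole infinite generating set.

\begin{lem}\label{lem_lip}
Given $M$, there exists $L\ge1$ such that every automorphism $\phi$ with $1\in Z_M(\phi)$ satisfies $|\phi(g)|\le L|g|$ for all $g\in G$.
\end{lem}

\begin{proof}
We may assume $M\ge\eps$. It is enough to bound $|\phi(h)|$ for $h\in H_i$. Since $\phi(H_i)$ has bounded orbits, some point $z$ has an orbit of diameter at most $\eps$. The set $\phi(S\cap H_i)$ consists of more than $N_0$ non-loxodromic elements, all moving $1$ and $z$ by at most $M$. By Lemma \ref{lem_count} we have $d(1,z)<20M+R_0$. Thus $|\phi(h)|\le2(20M+R_0)+\eps$.
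\end{proof}

Every automorphism satisfies the hypothesis for some $M$, and so does its inverse. Automorphisms are therefore bi-Lipschitz, and they preserve the set of loxodromic elements.

\begin{lem}\label{lem_centre}
Given $M$, there exists $D(M)$ such that $Z_M(\phi)$ has diameter at most $D(M)$ for all $\phi\in\Aut(G)$.
\end{lem}

\begin{proof}
Again assume $M\ge\eps$. Since $G$ has exponential growth, there is $j\ge1$ such that the set $B$ of elements of $S$-length at most $j$ satisfies $|B|>9N_0jM/\eps$. The elements of $\phi(B)$ move every point of $Z_M(\phi)$ by at most $jM$. By Lemma \ref{lem_count} one may take $D(M)=20jM+R_0$.
\end{proof}

The next lemma is Paulin's argument. Limits of acylindrical actions are studied in general by Groves and Hull \cite{GrH}; we check directly the little that we need.

\begin{lem}\label{lem_paulin}
There exists $M$ such that $Z_M(\phi)\ne\emptyset$ for all $\phi\in\Aut(G)$.
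\end{lem}

\begin{proof}
Otherwise there are automorphisms $\phi_n$ such that the numbers
$$\lambda_n=\min_{x\in G}\max_{s\in S}d(x,\phi_n(s)x)$$
tend to infinity. Base $X$ at a vertex realizing the minimum, divide its metric by $\lambda_n$, and let $G$ act through $\phi_n$. An ultralimit is an $\mathbb{R}$-tree on which $G$ acts with no global fixed point. Let $T$ be its minimal subtree.

Let $K$ be the pointwise stabilizer of a non-degenerate arc of $T$, and represent the endpoints by sequences $x_n,y_n$. Let $A\subset K$ be finite. For almost every $n$ (in the sense of the ultrafilter), Lemma \ref{lem_count} applies to $\phi_n(A)$ with $r=d(x_n,y_n)/40$. The map $\phi_n$ is injective and preserves loxodromic elements. We deduce that $K$ contains at most $N_0$ elements which are not loxodromic in $X$, and that there are at most $N_0$ commutators of elements of $K$.

Suppose $|K|>N_0$. Then $K$ contains a loxodromic element $h$, and the conjugacy class of $h$ in $K$ is finite. The centralizer of $h$ has finite index in $K$ and is contained in $E(h)$. So $K$ is two-ended and contained in $E(h)$.

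In an ascending chain of arc stabilizers, either all groups have order at most $N_0$, or they all lie in a single group $E(h)$. Such a chain is therefore eventually constant, and the action on $T$ is stable.

We now apply \cite[Theorem 9.5]{BF}: if a finitely presented group has a non-trivial, minimal, stable action on an $\mathbb{R}$-tree which is not a line, then it splits over a subgroup $C$ having a normal subgroup $E$ which fixes an arc, with $C/E$ virtually cyclic. Our tree is not a line, because arc stabilizers are virtually cyclic and $G$ contains $F_2$.

If $E$ is finite, then $C$ is virtually cyclic. If $E$ is infinite, it contains a loxodromic element $h$ generating a subgroup of finite index, and $C\subset E(h)$. In both cases $G$ splits over a virtually cyclic group, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
Fix $M\ge3$ as in Lemma \ref{lem_paulin}, and let $L$ be given by Lemma \ref{lem_lip}. Define
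$$\caln=\{\psi\in\Aut(G)\mid 1\in Z_M(\psi)\}.$$
Let $Y$ be the graph with vertex set $\Aut(G)$, with an edge joining $\phi$ to $\phi\psi$ for each $\psi\in\caln$. The group $\Aut(G)$ acts on $Y$ by left multiplication. We show that the $G$-equivariant map $g\mapsto\ad_g$ is a quasi-isometry from $X$ to $Y$.

If $|x|\le1$, then $|xsx\m|\le3$ for $s\in S$, so $\ad_x\in\caln$. Our map is therefore $1$-Lipschitz.

For each $\phi$, choose $z(\phi)\in Z_M(\phi)$. Then $\phi'=\ad_{z(\phi)}\m\phi$ belongs to $\caln$, so $\phi$ is at distance at most $1$ from $\ad_{z(\phi)}$. Thus $Y$ is connected and our map has $1$-dense image.

It remains to see that $z$ is a Lipschitz coarse inverse. For $\psi\in\caln$ and $s\in S$, Lemma \ref{lem_lip} gives
$$d\bigl(z(\phi),\phi\psi(s)z(\phi)\bigr)=|\phi'(\psi(s))|\le L|\psi(s)|\le LM.$$
So $z(\phi)$ and $z(\phi\psi)$ both belong to $Z_{LM}(\phi\psi)$, and their distance is at most $D(LM)$ by Lemma \ref{lem_centre}. Finally, $g$ and $z(\ad_g)$ both belong to $Z_M(\ad_g)$, so their distance is at most $D(M)$.
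\end{proof}

\subsection{The general theorem}\label{sec_gen}

\begin{thm}\label{thm_gen}
Let $G$ be finitely presented. Suppose that $G$, or a characteristic subgroup of finite index, has an admissible Cayley graph. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{thm}

\begin{proof}
Let $G_1$ be the subgroup in question. It is finitely presented and acylindrically hyperbolic. If it is hyperbolic or has infinitely many ends, the same holds for $G$, and Theorem \ref{thm_GH} applies.

Otherwise $G_1$ is one-ended, and $\Aut(G_1)$ has a good action on some space $Y$. This follows from Proposition \ref{prop_tree} if $G_1$ splits over a two-ended subgroup, and from Theorem \ref{thm_rigid} if it does not.

Let $\Aut(G)$ act on $Y$ by restriction to $G_1$. A WPD element for $G_1$ is WPD for $G$. Indeed, if $a,b$ lie in the same left coset of $G_1$ and move a point by at most $r$, then $a\m b\in G_1$ moves it by at most $2r$. The action of $\Aut(G)$ is thus good, and we conclude by Theorem \ref{thm_crit}.
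\end{proof}

\section{Hierarchically hyperbolic groups and Coxeter groups}\label{sec_app}

\subsection{Hierarchically hyperbolic groups}

\begin{thm}\label{thm_HHG}
Let $G$ be an acylindrically hyperbolic group having a hierarchically hyperbolic subgroup of finite index. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{thm}

Hierarchically hyperbolic groups are finitely presented, and their finite index subgroups are hierarchically hyperbolic \cite{BHS2}. Such a subgroup of $G$ may thus be chosen characteristic, and it is acylindrically hyperbolic. By Theorem \ref{thm_gen}, it suffices to prove:

\begin{lem}\label{lem_HHG}
A group $G$ which is hierarchically hyperbolic and acylindrically hyperbolic has an admissible Cayley graph.
\end{lem}

Rather than repeat the definition, we list the properties that we use. Let $d_G$ be a word metric for a finite generating set. The first three properties are in \cite{BHS2}; see also \cite[Section 2]{ABD}.

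\begin{itemize}
\item[(H1)] $G$ acts with finitely many orbits on a set of \emph{domains}, preserving relations of nesting $\sqsubseteq$ and orthogonality $\perp$. If $W\sqsubseteq U$ and $V\perp U$, then $V\perp W$. Each domain $U$ has a projection distance $d_U$ on $G$, with $d_{gU}(gx,gy)=d_U(x,y)$.

\item[(H2)] (Distance formula.) Let $s$ be large enough. Given $x,y$, only finitely many domains satisfy $d_U(x,y)\ge s$. There is at least one if $d_G(x,y)$ exceeds a constant depending on $s$.

\item[(H3)] Each domain $U$ has a \emph{product region} $P_U\subset G$, with $gP_U=P_{gU}$. There are uniform quasi-isometries $\iota:F_U\times E_U\to P_U$, where the factors are uniformly quasi-geodesic spaces. There is a constant $C$ such that changing only the $F_U$-coordinate moves a point by at most $C$ for $d_W$, unless $W\sqsubseteq U$. Changing only the $E_U$-coordinate moves it by at most $C$ for $d_W$, unless $W\perp U$. The factor $F_U$ (resp.\ $E_U$) is unbounded if $d_W$ is unbounded for some $W\sqsubseteq U$ (resp.\ $W\perp U$).
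\end{itemize}

Say that $U$ is \emph{large} if $F_U$ and $E_U$ are both unbounded. Let $\calt$ be obtained from the Cayley graph of $G$ by adding an edge between any two points lying in the product region of a large domain. Up to equivariant quasi-isometry this is the space of \cite[Sections 3 and 5]{ABD}, where the following is proved.

\begin{itemize}
\item[(H4)] $\calt$ is hyperbolic and the action of $G$ is acylindrical. Any element which is loxodromic in some acylindrical action of $G$ is loxodromic in $\calt$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem_HHG}]
The point is that $\calt$ may be obtained by coning off subgroups (compare \cite[Section 5]{ABD}). We do not assume that the stabilizer of $U$ acts coboundedly on $P_U$.

Fix $s$ as in (H2), larger than all values of those functions $d_W$ which are bounded. This is possible by (H1). Given $R$ and $x\in G$, let $\cala(x)$ be the set of large domains $W$ such that $d_W(x,y)\ge s$ for some $y$ with $d_G(x,y)\le R$. This set is finite by (H2), and $\cala(x)=x\cala(1)$.

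We claim that the following holds if $R$ is big enough. If $U$ is large, and $x,x'\in P_U$ are images under $\iota$ of two pairs having a coordinate in common, then $\cala(x)\cap\cala(x')\ne\emptyset$.

Let $x=\iota(f,e)$ and $x'=\iota(f,e')$, the other case being symmetric. Since $F_U$ is unbounded and uniformly quasi-geodesic, (H2) provides a point $f_1$, at uniformly bounded distance from $f$, and a domain $W$, such that
$$d_W(\iota(f,e),\iota(f_1,e))>s+2C.$$
By (H3) we have $W\sqsubseteq U$. In particular $W$ is not orthogonal to $U$, so
$$d_W(\iota(f,e'),\iota(f_1,e'))\ge s.$$
By our choice of $s$, the function $d_W$ is unbounded. The same argument in the factor $E_U$ gives $V\perp U$ with $d_V$ unbounded. Then $V\perp W$, so $W$ is large. Thus $W\in\cala(x)\cap\cala(x')$ provided $R$ exceeds a uniform constant. This proves the claim.

Let $H_1,\dots,H_k$ be the stabilizers of the domains in $\cala(1)$, and let $X$ be the corresponding Cayley graph. Each $H_i$ preserves the product region of a large domain, so it has bounded orbits in $\calt$. The identity of $G$ is therefore Lipschitz from $X$ to $\calt$.

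Conversely, suppose that $\cala(x)$ meets $\cala(x')$. Then $x\m x'$ sends an element of $\cala(1)$ to an element of $\cala(1)$, so it lies in one of finitely many cosets of the $H_i$. Its length in $X$ is thus bounded. Changing one coordinate at a time, we deduce from the claim that product regions of large domains have uniformly bounded diameter in $X$. Hence $X$ is equivariantly quasi-isometric to $\calt$.

By (H4), $X$ is hyperbolic and the action is acylindrical. It is non-elementary because $G$ is acylindrically hyperbolic. Finally, suppose that $\phi(H_i)$ has unbounded orbits. It then contains a loxodromic element $\phi(h)$. So $h\in H_i$ is loxodromic for the action on $X$ twisted by $\phi$, hence is loxodromic in $\calt$ by (H4). This is impossible since $H_i$ has bounded orbits.
\end{proof}

\subsection{Coxeter groups}

\begin{thm}\label{thm_Cox}
Let $W$ be a Coxeter group of finite rank. The following are equivalent:
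\begin{enumerate}
\item $\Aut(W)$ is acylindrically hyperbolic;
\item $W$ is acylindrically hyperbolic;
\item $W$ has exactly one infinite irreducible factor, and this factor is not affine.
\end{enumerate}
\end{thm}

The proof needs no description of automorphisms. In particular, it does not use Fioravanti's solution of the twist conjecture \cite{Fi}.

We refer to \cite{Da} for the following facts. A Coxeter system $(W,S)$ acts properly and cocompactly on its Davis complex $\Sigma$. This is a CAT(0) space whose $1$-skeleton is the Cayley graph. The fixed set of a reflection is a \emph{wall}. Walls are convex, they separate $\Sigma$, and they form a locally finite family. Each edge meets a single wall, at its midpoint, and a geodesic edge path crosses each wall at most once. Two walls meet if and only if their reflections generate a finite group. A finite subgroup $F$ is contained in a smallest parabolic subgroup $Pc(F)$, which is finite.

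If $W$ is irreducible and infinite, it has no non-trivial finite normal subgroup $F$. Indeed $Pc(F)$ would be a finite normal parabolic subgroup, hence a product of irreducible factors. If moreover $W$ is not affine, it contains a rank one isometry of $\Sigma$ \cite{CF}, and it is acylindrically hyperbolic \cite{Si18}.

In the next two lemmas, $W$ is irreducible, one-ended, and not affine. We let $\calr$ be the graph whose vertices are the walls, two walls being adjacent if they meet. The first lemma adapts Hagen's argument for cube complexes \cite{Ha}.

\begin{lem}\label{lem_qtree}
The graph $\calr$ is connected and hyperbolic.
\end{lem}

\begin{proof}
Since $W$ is not a free product, the walls of the elements of $S$ span a connected subgraph of $\calr$. Two walls dual to edges with a common vertex are therefore at distance at most $D=|S|$. It follows that $\calr$ is connected.

Given walls $a,b$, choose an endpoint $x$ of an edge dual to $a$, and an endpoint $y$ of an edge dual to $b$. Let $m_1,\dots,m_l$ be the walls crossed by a geodesic edge path from $x$ to $y$. Consecutive terms of the sequence $a,m_1,\dots,m_l,b$ are at distance at most $D$.

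Consider any path from $a$ to $b$ in $\calr$. The union of its walls and of the two edges chosen above is a connected subset of $\Sigma$ containing $x$ and $y$. It meets $m_i$, since $m_i$ separates $x$ from $y$. Thus every $m_i$ is at distance at most $1$ from the path.

Applying this to a geodesic of $\calr$ from $a$ to $b$, we see that some term of the sequence is within $D+3$ of its midpoint. So every path from $a$ to $b$ passes within $D+4$ of this midpoint. By Manning's bottleneck criterion \cite[Theorem 4.6]{Ma}, $\calr$ is quasi-isometric to a tree.
\end{proof}

\begin{lem}\label{lem_wpd}
The action of $W$ on $\calr$ has a loxodromic WPD element.
\end{lem}

\begin{proof}
An acylindrically hyperbolic group with no non-trivial finite normal subgroup contains a hyperbolically embedded infinite cyclic subgroup \cite[Theorem 2.24]{DGO}. Let $\langle w\rangle\subset W$ be such a subgroup. It is almost malnormal \cite{DGO}, so no reflection commutes with a non-trivial power of $w$. It is Morse \cite{Si16}, so an axis $\ell\subset\Sigma$ of $w$ is contracting \cite{CS}. Denoting by $\pi$ the projection onto $\ell$, we get $B$ such that $[x,y]$ passes within $B$ of both $\pi(x)$ and $\pi(y)$ whenever $d(\pi(x),\pi(y))\ge B$.

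We claim that there is a uniform bound $B'$ on the diameter of $\pi(m)$, for $m$ a wall. Suppose that $x,y\in m$ have distant projections. By convexity, the segment $[\pi(x),\pi(y)]$ lies in the $B$-neighbourhood of $m$. Fixing $z\in\ell$, we find many integers $i$ such that $w^{-i}m$ meets the ball of radius $B$ around $z$. Only finitely many walls meet this ball. If the segment is long enough, a non-trivial power of $w$ therefore preserves $m$, and commutes with its reflection. This contradiction proves the claim.

Consequently, if two walls are at distance at most $r$ in $\calr$, the union of their projections has diameter at most $(r+1)B'$. Since $w$ translates along $\ell$, it is loxodromic in $\calr$.

Now fix $r$, a wall $a$, and a point $x\in a$. Suppose that $u\in W$ moves both $a$ and $w^na$ by at most $r$. Then $\pi(ux)$ and $\pi(uw^nx)$ are within $(r+1)B'$ of $\pi(x)$ and $w^n\pi(x)$ respectively. If $n$ is large in terms of $r$, these two points are at distance at least $B$. The segment $u[x,w^nx]$ then meets the ball of radius $B+(r+1)B'$ around $\pi(x)$. Since $[x,w^nx]$ is compact and the action on $\Sigma$ is proper, there are only finitely many such $u$.
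\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Cox}]
Assume 1. Then $W$ is infinite. Its centre is finite, so $\Inn(W)$ is an infinite normal subgroup of $\Aut(W)$, and 2 holds by Subsection \ref{sec_acyl}. Next, 2 implies 3 because an acylindrically hyperbolic group is neither virtually abelian nor a product of two infinite groups.

Assume 3, and write $W=W_0\times W_1$, with $W_0$ finite and $W_1$ irreducible. By Theorem \ref{thm_GH} we may suppose that $W_1$ is one-ended. The group $W_0$ is the largest finite normal subgroup of $W$, so $\Aut(W)$ acts on $W_1=W/W_0$ by automorphisms.

Automorphisms need not preserve reflections, so we replace the graph $\calr$ of $W_1$ by a canonical one. Let $\calf$ be the graph whose vertices are the non-trivial finite subgroups of $W_1$, with edges given by inclusion. The group $\Aut(W)$ acts on $\calf$.

Identify walls with reflections, and consider the $W$-equivariant map $j:\calr\to\calf$ sending $r$ to $\langle r\rangle$. It is $2$-Lipschitz. For each vertex $F$ of $\calf$, choose a reflection $q(F)\in Pc(F)$. If $F\subset F'$, then $q(F)$ and $q(F')$ lie in the finite group $Pc(F')$, so $q$ is $1$-Lipschitz. Moreover $q\circ j$ is the identity, and $j\circ q$ moves vertices by at most $2$. Thus $j$ is a quasi-isometry.

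By Lemmas \ref{lem_qtree} and \ref{lem_wpd}, and since $W_0$ is finite, the action of $\Aut(W)$ on $\calf$ is good. Theorem \ref{thm_crit} gives 1.
\end{proof}

\subsection{Consequences}

The following statements are known to follow from acylindrical hyperbolicity of $\Aut(G)$. The first one appears in \cite{GH} for the groups considered there.

\begin{cor}\label{cor}
Let $G$ be an acylindrically hyperbolic group which is virtually hierarchically hyperbolic, or is a Coxeter group of finite rank.
\begin{enumerate}
\item Given an extension $1\to G\to E\to Q\to1$, the group $E$ is acylindrically hyperbolic if and only if $Q\to\Out(G)$ has finite kernel. In particular, $G\rtimes_\phi\mathbb{Z}$ is acylindrically hyperbolic if and only if $\phi$ has infinite order in $\Out(G)$.
\item The space of $\Aut(G)$-invariant homogeneous quasimorphisms on $G$ is infinite-dimensional.
\item Every automorphism of $G$ has infinitely many twisted conjugacy classes (property $R_\infty$).
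\end{enumerate}
\end{cor}

\begin{proof}
The centre of $G$ is finite, so $Q\to\Out(G)$ has finite kernel if and only if the centralizer $Z$ of $G$ in $E$ is finite.

Suppose that $Z$ is finite. Take a non-elementary acylindrical action of $\Aut(G)$. The infinite normal subgroup $\Inn(G)$ acts non-elementarily, so the induced action of $E$ is acylindrical and non-elementary.

Conversely, suppose that $E$ has such an action and $Z$ is infinite. Then both $G$ and $Z$ act non-elementarily. This is impossible, because $Z$ centralizes a loxodromic element of $G$.

Assertions 2 and 3 hold for any group $G$ such that $\Inn(G)$ is infinite and $\Aut(G)$ is acylindrically hyperbolic, by \cite{FW} and \cite{FIMSW} respectively.
\end{proof}

\end{document}
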